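\documentclass[10pt,reqno]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{nota}[thm]{Notation}
\newtheorem{example}[thm]{Example}

\begin{document}

\title[A short proof of the classification of stringent hypergroups]
{A short proof of the classification of stringent hypergroups and
doubly distributive skew hyperfields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In a \emph{stringent} hypergroup, only sums of the form $a\boxplus -a$ can have
more than one element. Bowler and Su proved that such a hypergroup is a wedge
sum of groups, Krasner hypergroups and sign hypergroups, and used this to
classify the stringent and the doubly distributive skew hyperfields. We give a
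short, self-contained proof of these results. It rests on two facts: every
hypergroup splits as a wedge sum along certain subsets, called \emph{cuts}, and
in a stringent hypergroup each set $a\boxplus -a$ is a cut.
\end{abstract}

\maketitle

\section{Introduction}

Hyperfields, which go back to Krasner \cite{Kra57}, generalize fields by
allowing a sum $a\boxplus b$ to be a set. Viro \cite{Vir10} proposed them as a
basis for tropical geometry, and Baker and Bowler \cite{BB19} used them as
coefficients for matroids. Their weak and strong matroids agree over any
hyperfield that is \textbf{doubly distributive}, meaning that it satisfies the
identity
\[
(a\boxplus b)(c\boxplus d)=ac\boxplus ad\boxplus bc\boxplus bd .
\]
Bowler and Su \cite{BS21} determined all skew hyperfields with this property.
Their full result is Theorem~\ref{thm:dd} below. It implies the following
description in terms of the Krasner hyperfield $\mathbb K$ and the sign
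hyperfield $\mathbb S$.

\begin{thm}[{\cite[Theorem 1.2]{BS21}, \cite{BP19}}]\label{thm:val}
Let $R$ be a doubly distributive skew hyperfield. There is a homomorphism $\psi$
from $R^\times$ to a totally ordered group such that $x\boxplus y=\{x\}$
whenever $\psi(x)>\psi(y)$, and such that $M=\ker\psi\cup\{0\}$, with the sums
$(x\boxplus y)\cap M$, is $\mathbb K$, $\mathbb S$ or a skew field.
\end{thm}

The problem is essentially one about addition. Call a hypergroup or skew
hyperfield \textbf{stringent} if $|a\boxplus b|=1$ for all $a,b$ with $a\ne -b$.
We recall the following reduction together with its original argument.

\begin{prop}[{\cite[Proposition 1.3]{BS21}}]\label{prop:dd}
For skew hyperfields, double distributivity implies stringency.
\end{prop}

\begin{proof}
Suppose that $a\ne -b$, so that $0\notin a\boxplus b$, and take
$x,y\in a\boxplus b$. The set $(a\boxplus b)(x^{-1}\boxplus -y^{-1})$ equals
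$(a\boxplus b)x^{-1}\boxplus(a\boxplus b)(-y^{-1})$, so it includes
$1\boxplus -1$ and hence contains $0$. This forces
$0\in x^{-1}\boxplus -y^{-1}$, that is, $x=y$.
\end{proof}

Stringent hypergroups are described by the following construction.

\begin{defn}[\cite{BS21}]\label{def:wedge}
Take nonzero hypergroups $(F_g,\boxplus_g,0)$, indexed by a totally ordered set
$G$, any two of which meet only in $0$. Put $F=\{0\}\cup\bigcup_{g\in G}F_g$.
Set $\psi(x)=g$ for nonzero $x\in F_g$ and $\psi(0)=-\infty$, and write
\[
F_{<g}=\{x\in F\mid\psi(x)<g\},\qquad F_{\le g}=\{x\in F\mid\psi(x)\le g\}.
\]
The \textbf{wedge sum} $\bigvee_{g\in G}F_g$ is the set $F$ with
$0\boxplus0=\{0\}$ and
\begin{equation}\label{eq:wedge}
x\boxplus y=\begin{cases}
\{x\}&\text{if }\psi(x)>\psi(y),\\
\{y\}&\text{if }\psi(x)<\psi(y),\\
x\boxplus_g y&\text{if }\psi(x)=\psi(y)=g\text{ and }0\notin x\boxplus_g y,\\
(x\boxplus_g y)\cup F_{<g}&\text{if }\psi(x)=\psi(y)=g\text{ and }0\in x\boxplus_g y.
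\end{cases}
\end{equation}
\end{defn}

The main theorem of Bowler and Su, from which the hyperfield results follow,
assumes neither commutativity nor finiteness.

\begin{thm}[{\cite[Theorem 1.6]{BS21}}]\label{thm:main}
If $F$ is a stringent hypergroup, then $F$ is a wedge sum in which every summand
is a group or is isomorphic to the additive hypergroup of $\mathbb K$ or of
$\mathbb S$.
\end{thm}

Our purpose is to give a simpler proof. The only earlier proof we know is the
original one, which takes eight lemmas \cite[Lemmas 3.2 and 3.4--3.10]{BS21}. It
compares elements directly, setting $x<y$ if $x\neq y$ and
$x\boxplus y=y\boxplus x=\{y\}$. One must then show that this relation is
transitive, that incomparability is transitive, and that the relation is
compatible with negatives and sums. This depends on a four-case argument that
$y\in x\boxplus y$ implies $y\in y\boxplus x$. A further computation with a
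fourfold sum bounds the size of the summands that are not groups.

We work instead with \emph{cuts}: symmetric sets containing $0$ whose members
are absorbed by every element outside. Elements are compared according to the
cuts that contain them. This comparison is transitive and invariant under
negation by definition, and it decomposes \emph{every} hypergroup as a wedge sum
(Lemma~\ref{lem:dec}). Stringency then supplies enough cuts to identify the
summands, starting with the sets $y\boxplus -y$ (Lemma~\ref{lem:cut}). A summand
that is not a group is trapped between two cuts which differ only in $y$ and
$-y$. Neither the four-case argument nor the fourfold sum is needed.

Several ingredients have precedents. The wedge sum of two hypergroups is Comer's
extension of polygroups \cite{Com83}. Splitting a structure at all possible
places at once is the idea behind Clifford's ordinal sum decomposition of
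ordered semigroups \cite{Cli54}. The evaluation of $x\boxplus y\boxplus -y$ in
Lemma~\ref{lem:cut} occurs within the proof of \cite[Lemma 3.5]{BS21}. For
Krasner's valued hyperfields, a similar absorption identity is used in
\cite{LT22}, and a valuation is obtained from the additive structure in
\cite{Lin23}. Our contribution is the use of cuts to obtain both the
decomposition and the list of summands.

\subsection{Structure of the paper}
Section~\ref{sec:back} fixes the definitions, and Section~\ref{sec:groups}
proves Theorem~\ref{thm:main} and its converse. Sections~\ref{sec:fields}
and~\ref{sec:dd} deduce the classifications of stringent and of doubly
distributive skew hyperfields. These deductions follow the plan of \cite{BS21},
but no result of that paper is assumed.

\section{Background}\label{sec:back}

\begin{nota}
A \textbf{hyperoperation} $\boxplus$ on a set $F$ assigns a nonempty subset
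$x\boxplus y\subseteq F$ to each pair $x,y\in F$. For subsets, $A\boxplus B$ is
the union of the sets $a\boxplus b$ with $a\in A$ and $b\in B$. Negatives and
products of subsets are taken elementwise. We write $F^\times$ for
$F\setminus\{0\}$.
\end{nota}

\subsection{Hypergroups}

\begin{defn}[\cite{Vir10}]
A \textbf{hypergroup} is a set $F$ with an associative hyperoperation, an
element $0$ and an involution $x\mapsto -x$ such that, for all $x,y\in F$,
\begin{enumerate}
\item[(H1)] $x\boxplus 0=0\boxplus x=\{x\}$;
\item[(H2)] $0\in x\boxplus y$ if and only if $x=-y$;
\item[(H3)] $-(x\boxplus y)=-y\boxplus -x$.
\end{enumerate}
\end{defn}

A group is the same thing as a hypergroup in which all sums are singletons. In
any hypergroup we have \textbf{reversibility}:
\[
z\in x\boxplus y\iff x\in z\boxplus -y\iff y\in -x\boxplus z.
\]
Indeed, by (H2) both $z\in x\boxplus y$ and $-x\in y\boxplus -z$ say that
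$0\in x\boxplus y\boxplus -z$. Now (H3) gives the first equivalence, and the
other follows by symmetry.

\subsection{Hyperfields}

\begin{defn}
A \textbf{skew hyperfield} is a commutative hypergroup $R$ with a multiplication
such that $R^\times$ is a group, $0x=x0=0$, and
$a(x\boxplus y)=ax\boxplus ay$ and $(x\boxplus y)a=xa\boxplus ya$ for all
$a,x,y\in R$.
\end{defn}

Thus multiplication by a nonzero element, on either side, is an automorphism of
the additive hypergroup. In particular, $(-a)b=a(-b)=-(ab)$.

\begin{example}
In the \textbf{Krasner hyperfield} $\mathbb K=\{0,1\}$ we have
$1\boxplus1=\mathbb K$. In the \textbf{sign hyperfield} $\mathbb S=\{0,1,-1\}$
we have $1\boxplus-1=\mathbb S$ and $x\boxplus x=\{x\}$ for all $x$. Both carry
the multiplication of the integers, and both are stringent.
\end{example}

\section{Classification of stringent hypergroups}\label{sec:groups}

We first record a formal consequence of \eqref{eq:wedge}. The sets $F_{<g}$ and
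$F_{\le g}$ are closed under $\boxplus$, and the map
$\pi\colon F_{\le g}\to F_g$ which fixes $F_g$ pointwise and sends $F_{<g}$ to
$0$ satisfies
\begin{equation}\label{eq:pi}
\pi(x\boxplus y)=\pi(x)\boxplus_g\pi(y)\qquad(x,y\in F_{\le g}).
\end{equation}
This does not use associativity. The next lemma is needed only for the converses
of the classification theorems.

\begin{lem}[{\cite[Lemma 3.1]{BS21}}]\label{lem:wedge}
A wedge sum of hypergroups is a hypergroup. It inherits stringency and
commutativity from its summands.
\end{lem}

\begin{proof}
Everything but associativity can be read off from \eqref{eq:wedge}. Take nonzero
$x,y,z$ and let $g$ be the largest of $\psi(x),\psi(y),\psi(z)$. By symmetry it
is enough to show that
\[
(x\boxplus y)\boxplus z=\pi^{-1}\bigl(\pi(x)\boxplus_g\pi(y)\boxplus_g\pi(z)\bigr),
\]
and by \eqref{eq:pi} this holds if the left side is a union of fibres of $\pi$.
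A sum of two elements of $F_{\le g}$, not both in $F_{<g}$, is such a union.
This settles the case $\psi(z)=g$. If $h=\psi(z)<g$, then $x\boxplus y$ is a
union of fibres, and adding $z$ leaves each fibre unchanged. This is clear for
the fibres over $F_g^\times$. For the remaining fibre, $F_{<g}\boxplus z$
contains the elements of $F_{<g}$ above $h$, the set $F_h\boxplus_h z=F_h$, and
the set $F_{<h}\subseteq -z\boxplus z$.
\end{proof}

We now turn to the proof of Theorem~\ref{thm:main}. Let $F$ be any hypergroup.

\begin{defn}\label{def:cut}
A \textbf{cut} of $F$ is a subset $C$ such that $0\in C=-C$ and
\[
x\boxplus c=\{x\}\qquad\text{for all }x\in F\setminus C\text{ and }c\in C.
\]
For $x,y\in F^\times$, write $x\preceq y$ if every cut containing $y$ contains
$x$. The equivalence classes of this preorder are the \textbf{layers} of $F$.
\end{defn}

By (H3), we also have $c\boxplus x=\{x\}$ in the definition of a cut. It is
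immediate that the intersection of two cuts is a cut, that $x$ and $-x$ lie in
the same layer, and that \emph{a cut contains either all or none of a layer}.

Let $G$ be the partially ordered set of layers, and let $\psi(x)$ be the layer
of $x$. For $g\in G$ put $F_g=g\cup\{0\}$, with
$x\boxplus_g y=(x\boxplus y)\cap F_g$.

\begin{lem}\label{lem:dec}
The order on $G$ is total, each $F_g$ is a hypergroup, and
$F=\bigvee_{g\in G}F_g$.
\end{lem}

\begin{proof}
If $x\not\preceq y$, then some cut contains $y$ but not $x$, so
$x\boxplus y=y\boxplus x=\{x\}$. If also $y\not\preceq x$ we would get $x=y$,
which is absurd. So the order is total and the first two lines of
\eqref{eq:wedge} hold.

Let $x,y\in g$ and $z\notin F_g$. We have $z\in x\boxplus y$ if and only if
$x\in z\boxplus -y$, and the latter set is $\{z\}$ if $\psi(z)>g$ and $\{-y\}$
if $\psi(z)<g$. So $z\in x\boxplus y$ exactly when $\psi(z)<g$ and $x=-y$. This
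gives the last two lines of \eqref{eq:wedge}.

Hence \eqref{eq:pi} holds, so $\boxplus_g$ is an associative hyperoperation
because $\boxplus$ is. Axioms (H1)--(H3) pass to $F_g$ since $0\in F_g=-F_g$.
\end{proof}

\begin{lem}\label{lem:cut}
If $F$ is stringent, then $D=y\boxplus -y$ is a cut for every $y\in F$.
\end{lem}

\begin{proof}
By (H2) and (H3), $0\in D=-D$. Let $x\notin D$ and $c\in D$.

If $x\ne -y$, then $x\boxplus y$ is a singleton $\{z\}$, and $z\ne y$ by
reversibility, as $x\notin D$. So $x\boxplus D=z\boxplus -y$ is a singleton too,
and therefore $x\boxplus c=x\boxplus0=\{x\}$.

If $x=-y$, then $c\in -x\boxplus x$, so $x\in x\boxplus c$. This sum is a
singleton because $-c\in D$ and $x\notin D$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemma~\ref{lem:dec}, it remains to identify $F_g$ for each layer $g$.

\emph{Case 1: $y\notin y\boxplus -y$ for all $y\in g$.}
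The cut $y\boxplus -y$ omits $y$, so it is disjoint from $g$, and
$y\boxplus_g-y=\{0\}$. All other sums in $F_g$ are singletons by stringency.
Thus $F_g$ is a group.

\emph{Case 2: $y\in y\boxplus -y$ for some $y\in g$.}
Reversibility gives $y\in y\boxplus y$, and then $y\in -y\boxplus y$. So the cut
\[
C=(y\boxplus -y)\cap(-y\boxplus y)
\]
contains $y$, and hence all of $g$. For $c\in C\setminus\{y,-y\}$, reversibility
and stringency give $y\boxplus c=\{y\}$ and $-y\boxplus c=\{-y\}$. Therefore
$C\setminus\{y,-y\}$ is also a cut. It omits $y$, so it is disjoint from $g$,
and we conclude that $g=\{y,-y\}$.

Since $F_g\subseteq C$, we have $y\boxplus_g-y=-y\boxplus_g y=F_g$. If $y=-y$,
this says that $F_g\cong\mathbb K$. Otherwise $y\boxplus y=\{y\}$ by stringency
and $-y\boxplus -y=\{-y\}$ by (H3), so $F_g\cong\mathbb S$.
\end{proof}

\section{Classification of stringent skew hyperfields}\label{sec:fields}

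We recall the construction that puts a multiplication on a wedge sum. The order
of a totally ordered group is understood to be invariant under multiplication on
both sides.

\begin{defn}[{\cite[Definition 4.1]{BS21}}]\label{def:layering}
Consider a skew hyperfield $M$, a totally ordered group $G$ and an exact
sequence of groups
\[
1\to M^\times\hookrightarrow H\xrightarrow{\ \psi\ }G\to1 .
\]
Adjoin the zero of $M$ to $H$ as an absorbing element. Assume that the sequence
\textbf{has stable sums}: conjugation by any element of $H$ is an automorphism
of $M$. For $g\in G$, choose $h\in\psi^{-1}(g)$ and make
$A_g=\psi^{-1}(g)\cup\{0\}=hM$ a hypergroup by
\[
ha\boxplus_g hb=h(a\boxplus_M b)\qquad(a,b\in M).
\]
By distributivity in $M$, the choice of $h$ does not matter. The
\textbf{layering} $M\rtimes_{H,\psi}G$ is the monoid $H\cup\{0\}$ with the
addition of $\bigvee_{g\in G}A_g$.
\end{defn}

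\begin{lem}[{\cite[Lemma 4.2]{BS21}}]\label{lem:layering}
A layering of $M$ is a skew hyperfield, and it is stringent if $M$ is.
\end{lem}

\begin{proof}
By Lemma~\ref{lem:wedge}, only distributivity is in question. Let $k\in H$. The
formulas $k(ha)=(kh)a$ and $(ha)k=(hk)(k^{-1}ak)$ show that multiplication by
$k$, on either side, maps each summand isomorphically onto a summand. The
induced permutation of $G$ preserves the order, so this multiplication is an
automorphism of the wedge sum.
\end{proof}

\begin{thm}[{\cite[Theorem 4.10]{BS21}}]\label{thm:fields}
A skew hyperfield is stringent if and only if it is a layering
$M\rtimes_{H,\psi}G$ in which $M$ is $\mathbb K$, $\mathbb S$ or a skew field.
\end{thm}

\begin{proof}
Such layerings are stringent by Lemma~\ref{lem:layering}. Conversely, let $R$ be
stringent, put $H=R^\times$, and write $R=\bigvee_{g\in G}R_g$ as in
Lemma~\ref{lem:dec}. Left and right multiplications by elements of $H$ are
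additive automorphisms, so they permute the cuts and preserve $\preceq$. Hence
$G$ is a totally ordered group and $\psi\colon H\to G$ is a surjective
homomorphism. Its kernel is $M^\times$, where $M=R_{1_G}$.

For the same reason, these multiplications map summands isomorphically onto
summands. Applied to multiplication by elements of $M^\times$, this shows that
$M$ is a skew hyperfield. Applied to conjugation, it gives stable sums. Applied
to left multiplication by $h\in\psi^{-1}(g)$, it shows that $R_g$ is the
hypergroup $A_g$ of Definition~\ref{def:layering}. So $R=M\rtimes_{H,\psi}G$.

By the proof of Theorem~\ref{thm:main}, the additive hypergroup of $M$ is a
group or is that of $\mathbb K$ or $\mathbb S$. In the first case $M$ is a skew
field. In the others $M=\{0,1,-1\}$, possibly with $1=-1$, and the
multiplication is forced.
\end{proof}

\section{Classification of doubly distributive skew hyperfields}\label{sec:dd}

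\begin{thm}[{\cite[Proposition 5.1]{BS21}}]\label{thm:dd}
A skew hyperfield is doubly distributive if and only if it is a layering
$M\rtimes_{H,\psi}G$ in which
\begin{enumerate}
\item $M=\mathbb K$, or
\item $M=\mathbb S$, or
\item $M$ is a skew field and the set $N=\{g\in G\mid g<1_G\}$ satisfies $NN=N$.
\end{enumerate}
\end{thm}

\begin{proof}
By Proposition~\ref{prop:dd}, we need only decide which of the layerings $R$ in
Theorem~\ref{thm:fields} are doubly distributive. Put $E=1\boxplus-1$. By
\eqref{eq:wedge}, $E=R_{\le1_G}$ if $M$ is $\mathbb K$ or $\mathbb S$, and
$E=R_{<1_G}$ if $M$ is a skew field. Either way $E\boxplus E=E$.

If $a\boxplus b$ or $c\boxplus d$ is a singleton, then
$(a\boxplus b)(c\boxplus d)=ac\boxplus ad\boxplus bc\boxplus bd$ follows from
ordinary distributivity. Otherwise $b=-a\ne0$ and $d=-c\ne0$, and the two sides
are $aEEc$ and $a(E\boxplus E)c=aEc$. So $R$ is doubly distributive exactly when
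$EE=E$.

This always holds for $E=R_{\le1_G}$, which is closed under multiplication and
contains $1$. For $E=\psi^{-1}(N)\cup\{0\}$ we have
$EE=\psi^{-1}(NN)\cup\{0\}$, because $\psi$ is a surjective group homomorphism.
In that case the condition is $NN=N$.
\end{proof}

Theorem~\ref{thm:val} follows by taking the map $\psi$ of the layering.

\end{document}
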